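\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bA}{\overline{A}}

\title{Hodge-to-de Rham degeneration\\ via a Frobenius map on chains}
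\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

The Hochschild homology and the periodic cyclic homology of a DG
algebra $A$ over a field are linked by the {\em Hodge-to-de Rham
spectral sequence} $HH_*(A)((u)) \Rightarrow HP_*(A)$. M. Kontsevich
and Y. Soibelman \cite{ks} predicted that all its differentials vanish
when the field has characteristic $0$ and $A$ is smooth and proper.
D. Kaledin proved this under a restriction on the grading in \cite{k1},
and in general in \cite[Theorem 5.4]{k5}.

We know of three arguments for the general case. All of them pass to a
large prime $p$, as P. Deligne and L. Illusie \cite{di} did for
varieties, and each then calls on a substantial theory.
\begin{itemize}
\item Kaledin's proof uses co-periodic cyclic homology and its
  conjugate spectral sequence \cite{k3}, and a splitting theorem from
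  \cite{k4}.
\item A. Mathew's proof \cite{m}, the shortest one, takes place in
  cyclotomic spectra. It needs B\"okstedt's computation of topological
  Hochschild homology of a finite field, the computation of its
  cyclotomic Frobenius, and a K\"unneth theorem for periodic
  topological cyclic homology.
\item The proof sketched by Kaledin, A. Konovalov and K. Magidson
  \cite{kkm} lifts $A$ to a ring spectrum and applies the Segal
  Conjecture.
\end{itemize}
Here we prove the full theorem with chain complexes alone. We use the
finiteness theorems of B. To\"en and M. Vaqui\'e \cite{to,tv}, on which
the passage to characteristic $p$ rests in the other proofs too. Apart
from these, we only need the cohomology ring of a cyclic group and
basic facts about cyclic sets.

\medskip

The method is to compare two DG algebras with an action of
$C=\Z/p\Z$: the algebra $A$ with the trivial action, and
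$A^{\otimes p}$ with the action by rotation. Any such algebra $B$ has a
twisted Hochschild complex $X(B)$. Modulo $p$, the Tate cohomology of
$X(A)$ measures the first page of the spectral sequence, while that of
$X(A^{\otimes p})$ bounds the last page from below. So we want to know
that Tate cohomology cannot tell $A$ from $A^{\otimes p}$. For $A$
defined over $\Z_p$ with $p$ large, we prove this by constructing
equivariant DG algebra maps
\[
A \overset{f}{\longrightarrow} A^{\otimes p} \otimes E \longleftarrow
A^{\otimes p},
\]
where $E$ is a fixed DG algebra that computes Tate cohomology. The map
$f$ is $a \mapsto a^{\otimes p}$ plus lower terms, and it is built one
generator at a time. If we ask it to be invariant under the affine
group of $\Z/p\Z$, the obstructions begin in degree about $2p$. The
degrees of the generators do not depend on $p$, so no obstruction is
ever met.

Several ingredients are Kaledin's. He introduced {\em quasi-Frobenius
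maps} $A \to A^{\otimes p}$, which exist for special algebras such as
group algebras, and deduced a Cartier isomorphism from them
\cite[Section 4]{k2}. The algebra $E$, the filtered truncation of
Subsection~\ref{lead.subs} and the use of the affine group to remove
obstructions all come from \cite{k5}, and our leading term map is an
integral form of \cite[Proposition 6.10]{k3}. Tate cohomology of the
$p$-th power of a lifted algebra appears in \cite[Section 6]{k4} and in
the work of A. Petrov, D. Vaintrob and V. Vologodsky
\cite[Section 2]{pvv}. Proposition~\ref{smooth.prop} is an analog of a
part of \cite[Theorem 6.7]{k3}, and Lemma~\ref{gysin.le} is a form of
the Gysin sequence (compare \cite[Lemma IV.4.12]{ns} and
\cite[Section 5]{ch}). We prove everything we need of this.

What we add is Proposition~\ref{frob.prop}: once coefficients in $E$
are allowed, a quasi-Frobenius map exists for any smooth and proper
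algebra at a large prime, and over $\Z_p$ it can be found directly.
With this map, the action of $C$ is all that has to be tracked. No
conjugate filtration, co-periodic homology or spectra are required.

\medskip

The paper is arranged as follows. Section~\ref{cyc.sec} reduces
degeneration to a lower bound on the homology of $C$ with coefficients
in $X(A^{\otimes p})$. Section~\ref{tate.sec} expresses this homology
through a Tate complex. Section~\ref{frob.sec} constructs the map $f$.
Section~\ref{dege.sec} puts these together, and the conjecture of
\cite{ks} is Theorem~\ref{main.thm}.

\section{Cyclic homology.}\label{cyc.sec}

Complexes are graded homologically and obey the Koszul sign rule.
Bicomplexes are totalized by direct sums. A complex $M$ is {\em bounded
above} if $M_i=0$ for $i \gg 0$, and $M_{\leq j}$ denotes the
subcomplex formed by the terms $M_i$, $i \leq j$. Algebras are
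associative and unital. A DG algebra is {\em proper} if it is perfect
over the base ring, and {\em smooth} if it is perfect as a bimodule
over itself. Throughout, $p$ is an odd prime, $k=\mathbb{F}_p$, and $C$
is the group $\Z/p\Z$ with generator $\sigma$.

\subsection{A numerical criterion.}

Let $\Lambda$ be the cyclic category, with objects $[n]$, $n \geq 0$. A
DG algebra $A$ defines a complex $A^\natural$ of cyclic modules,
$[n] \mapsto A^{\otimes (n+1)}$. Its chain complex is the Hochschild
complex $CH(A)$. Let $u$ be a variable of degree $-2$, and add to the
differential $u$ times the Connes operator. Then $CH(A)((u))$ computes
$HP_*(A)$, and its quotient by $uCH(A)[[u]]$ computes the cyclic
homology $HC_*(A)$. Filtering by powers of $u$ gives the spectral
sequence
\begin{equation}\label{hdr.sp}
HH_*(A)((u)) \Rightarrow HP_*(A).
\end{equation}
If $A$ is smooth and proper, then
$CH(A) \simeq A \otimes^L_{A^o \otimes A} A$ is a perfect complex.

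\begin{lemma}\label{num.le}
Let $A$ be a DG algebra over a field such that $h=\dim HH_*(A)$ is
finite, and let $n$ be such that $HH_i(A)=0$ for $i \geq n$. Then
\eqref{hdr.sp} degenerates if and only if
\[
\dim HC_n(A) + \dim HC_{n-1}(A) \geq h.
\]
\end{lemma}

\begin{proof}
The complex $uCH(A)[[u]]$ has no homology in degrees $\geq n-2$, so
$HP_i(A) \cong HC_i(A)$ for $i \geq n-1$. The spectral sequence is
$2$-periodic, and the part of its first page in total degrees $n$ and
$n-1$ has dimension $h$. This dimension drops exactly when some
differential is non-zero.
\end{proof}

\subsection{Edgewise subdivision.}

By a {\em $C$-algebra} we mean a DG algebra $B$ over $k$ with an action
of $C$. For a $C$-equivariant DG bimodule $M$ over $B$, let $X(B,M)$ be
the Hochschild complex of $B$ with coefficients in $M$, with the left
action on $M$ twisted by $\sigma$. Thus its $n$-simplices are
$M \otimes B^{\otimes n}$, and the last face map is
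\[
m \otimes b_1 \otimes \dots \otimes b_n \mapsto
\pm\,\sigma(b_n)m \otimes b_1 \otimes \dots \otimes b_{n-1}.
\]
The group $C$ acts on $X(B,M)$ diagonally. We put $X(B)=X(B,B)$. If $C$
acts trivially on $B$, this is $CH(B)$ with the trivial action.

The {\em edgewise subdivision} $\sd Z$ of a cyclic object $Z$ is the
simplicial object $[n] \mapsto Z_{p(n+1)-1}$ obtained by concatenating
$p$ copies of $[n]$. The generator $\sigma$ acts on it by the
$(n+1)$-st power of the cyclic operator. For a DG algebra $A$ over $k$,
group the factors of $A^{\otimes p(n+1)}$ by their position modulo
$n+1$. This identifies the chain complex $\Ch(\sd A^\natural)$ with
$X(A^{\otimes p})$, where $\sigma$ moves each factor of $A^{\otimes p}$
one step to the right.

We recall three standard facts.
\begin{enumerate}
\item The realization $|Z|$ of a cyclic set has a natural action of
  $S^1$. For $\Lambda^m=\Lambda(-,[m])$, it is $S^1 \times \Delta^m$
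  with the action on the first factor \cite[Section 7.1]{lo}.
\item There is a natural homeomorphism $|\sd Z| \cong |Z|$, equivariant
  for $C \subset S^1$ \cite[Section 1]{bhm}.
\item The cyclic bicomplex is obtained by tensoring over $\Lambda$ with
  a projective resolution of the constant functor $k$, so that
  $HC_*(A) \cong \Tor^\Lambda_*(k,A^\natural)$ \cite[Section 6.2]{lo}.
\end{enumerate}

\begin{lemma}\label{gysin.le}
For any DG algebra $A$ over $k$ and any $n$, we have
\[
\dim H_n(C,X(A^{\otimes p})) \leq \dim HC_n(A) + \dim HC_{n-1}(A).
\]
\end{lemma}

\begin{proof}
Let $W$ be a free resolution of $k$ over $k[C]$, and put
\[
Y([m]) = W \otimes_{k[C]} \Ch(\sd k[\Lambda^m]).
\]
This is a non-negatively graded complex of functors from $\Lambda$ to
vector spaces. Its terms are sums of representable functors, hence
projective. By the Yoneda Lemma,
$Y \otimes_\Lambda A^\natural \cong W \otimes_{k[C]} X(A^{\otimes p})$.

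By (i) and (ii), $C$ acts freely on $|\sd\Lambda^m|$, and $Y([m])$
computes the homology of $(S^1/C) \times \Delta^m$. This has a basis
given by a point and an orbit of $S^1/C$. Morphisms in $\Lambda$ act by
$S^1$-equivariant maps, so they preserve both classes. We thus have an
exact triangle $k[1] \to Y \to k$, and by (iii), an exact sequence
\[
HC_{n-1}(A) \to H_n(C,X(A^{\otimes p})) \to HC_n(A). \qedhere
\]
\end{proof}

\section{Tate cohomology.}\label{tate.sec}

\subsection{The Tate complex.}

Let $G = C \rtimes k^*$ be the group of affine transformations of $k$.
We need two DG algebras over $\Z_p$ on which $G$ acts by left
translations. The first one, $I$, is the algebra of standard cochains:
$I_{-n}$ consists of the functions $G^{n+1} \to \Z_p$, with the
Alexander--Whitney product. Its terms are free over $\Z_p[G]$, and if
we forget the action, $\Z_p \to I$ is a homotopy equivalence. The
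second one, $J$, is the tensor algebra on $\Z_p[G]$ placed in degree
$1$, with $dg=1$ for $g \in G$. It is contractible over $\Z_p$, we have
$J_0=\Z_p$, and $J/J_0$ is a free resolution of $\Z_p$ shifted by $1$.

\begin{defn}
Let $E = I \otimes J$. For a complex $M$ of $\Z_p[C]$-modules, put
\[
T(M) = (M \otimes E)^C, \qquad T^-(M) = (M \otimes I)^C \subset T(M).
\]
\end{defn}

For a free $\Z_p[C]$-module $P$, the complex $(M \otimes P)^C$ is a sum
of copies of $M$. Hence $T$ and $T^-$ are exact, and they commute with
direct sums and increasing unions. Filtering by the degree in $J$, we
also see that the map $(M \otimes J/J_0)^C \to T(M)/T^-(M)$ is a
quasiisomorphism. This gives an exact sequence
\begin{equation}\label{les.eq}
H_{n+1}T^-(M) \to H_{n+1}T(M) \to H_n(C,M) \to H_nT^-(M).
\end{equation}
For a single module $M$, the group $H_0T(M)$ is $M^C$ modulo norms, and
$T(M)$ is acyclic if $M$ is induced from the trivial group. So
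$H_nT(M)$ is the Tate cohomology group $\widehat{H}^{-n}(C,M)$. The
pairing defined by the product in $E$ commutes with connecting maps and
is the obvious one in degree $0$, so it is the cup product. In
particular, by \cite[Chapter XII]{ce}, each $H_nT(k)$ is
one-dimensional, and we have a ring isomorphism
\begin{equation}\label{eta.eq}
H_*T(\Z_p) \cong k[\eta,\eta^{-1}], \qquad \deg\eta=-2.
\end{equation}
The group $k^*=G/C$ acts on $\eta$ by a faithful character, since
$H^2(C,\Z_p)$ is dual to $C$.

\subsection{Tate equivalences.}

On unbounded complexes, $T$ need not preserve quasiisomorphisms. We
call a map of complexes of $k[C]$-modules a {\em Tate equivalence} if
it becomes a quasiisomorphism after applying $T$.

\begin{lemma}\label{tate.le}
\begin{enumerate}
\item If a complex $M$ of $\Z_p[C]$-modules is acyclic and bounded
  above, then $T^-(M)$ and $T(M)$ are acyclic.
\item If $M$ is a bounded below complex of free $k[C]$-modules, then
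  $T(M)$ is acyclic.
\item A tensor product of Tate equivalences is a Tate equivalence.
\item The unit map $k \to E/p$ is a Tate equivalence.
\item The functors $V \mapsto T(V^{\otimes p})$ and
  $V \mapsto T^-(V^{\otimes p})$ on complexes of $k$-vector spaces
  preserve quasiisomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $j \geq 0$, $(M \otimes (I \otimes J_{\leq j}))^C$ is the
total complex of a bicomplex whose columns are sums of copies of $M$,
and whose diagonals are finite. So it is acyclic. Take $j=0$ for $T^-$,
and the union over $j$ for $T$.

(ii) This holds for a single free module, hence for each $M_{\leq j}$,
hence for their union.

(iii) Taking cones, it is enough to show that if $T(M)$ is acyclic,
then so is $T(M \otimes M')$ for any complex $M'$ of $k[C]$-modules.
Since $(\sigma-1)^p=0$, the subcomplexes $(\sigma-1)^iM'$ form a finite
filtration. The action on each of its quotients $M''$ is trivial, so
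$T(M \otimes M'') = T(M) \otimes_k M''$ is acyclic.

(iv) The map is the tensor product of $k \to I/p$ and $k \to J/p$.
Apply (i) and (ii) to their cokernels, and use (iii).

(v) Write $V$ as the direct sum of a subcomplex $H$ with zero
differential and of acyclic two-term complexes. Expand $V^{\otimes p}$
and collect the summands into $C$-orbits. The complement to
$H^{\otimes p}$ is then a direct sum of bounded acyclic complexes of
$k[C]$-modules. By (i), $H^{\otimes p} \to V^{\otimes p}$ becomes a
quasiisomorphism under $T$ and $T^-$. A quasiisomorphism $V \to V'$
maps $H$ isomorphically onto a subcomplex of $V'$ of the same kind,
and the claim follows.
\end{proof}

\begin{corr}\label{X.corr}
If a map of $C$-algebras $B \to B'$ is a Tate equivalence, then so is
the map $X(B) \to X(B')$.
\end{corr}

\begin{proof}
The filtration by simplicial degree is increasing and exhaustive, and
its quotients are $B^{\otimes (n+1)}[n]$, $n \geq 0$. Apply
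Lemma~\ref{tate.le}~(iii).
\end{proof}

\subsection{Smooth DG algebras.}

Smoothness allows us to go back from the Tate complex to group
homology.

\begin{prop}\label{smooth.prop}
If $A$ is a smooth and proper DG algebra over $k$, then
\[
H_{n+1}T(X(A^{\otimes p})) \cong H_n(C,X(A^{\otimes p}))
\qquad\text{for } n \gg 0.
\]
\end{prop}

\begin{proof}
Put $B=A^{\otimes p}$, and for a DG bimodule $M$ over $A$, put
$\Phi(M) = T^-(X(B,M^{\otimes p}))$. By \eqref{les.eq}, it suffices to
show that $H_n\Phi(A)=0$ for $n \gg 0$.

The filtration of $X(B,M^{\otimes p})$ by simplicial degree has
quotients $(M \otimes A^{\otimes j})^{\otimes p}[j]$, $j \geq 0$. By
Lemma~\ref{tate.le}~(v), $\Phi$ preserves quasiisomorphisms. So
$H_n\Phi$ is a functor on the derived category of bimodules, and it
sends retracts to retracts. Since $A$ is smooth, it is a retract in
this category of a bimodule $P$ that has a finite filtration with
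associated graded $A \otimes U \otimes A$, for a finite-dimensional
graded vector space $U$. The induced filtration on $P^{\otimes p}$ is
finite and $C$-invariant. Thus it is enough to prove the vanishing for
$M = A \otimes U \otimes A$.

In this case $M^{\otimes p} = B \otimes U^{\otimes p} \otimes B$, and
the map
\[
(b' \otimes x \otimes b'') \otimes b_1 \otimes \dots \otimes b_j
\mapsto \pm\, x \otimes
(b'' \otimes b_1 \otimes \dots \otimes b_j \otimes \sigma^{-1}b')
\]
identifies $X(B,M^{\otimes p})$ with the tensor product of
$U^{\otimes p}$ and the bar resolution of $B$. The usual contraction of
the bar resolution onto $B$ inserts a unit, so it commutes with $C$.
Therefore $\Phi(M)$ is homotopy equivalent to
$T^-((U \otimes A)^{\otimes p})$. By Lemma~\ref{tate.le}~(v), this is
quasiisomorphic to $T^-((U \otimes H_*(A))^{\otimes p})$, which is
bounded above because $A$ is proper.
\end{proof}

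\section{The Frobenius map.}\label{frob.sec}

In this section we work over $\Z_p$. We number the factors of a $p$-th
tensor power by the elements of $k$, so that $G$ acts on it. The only
subgroup of order $p$ in $G$ is $C$, and it is transitive on $k$. Hence
the stabilizer of a non-constant $p$-tuple has order prime to $p$. It
follows that for a direct sum $V=\bigoplus_\alpha V_\alpha$ of complexes
of free $\Z_p$-modules, we have a $G$-equivariant decomposition
\begin{equation}\label{cross.eq}
V^{\otimes p} = \Big(\bigoplus_\alpha V_\alpha^{\otimes p}\Big)
\oplus V',
\end{equation}
where $V'$ is a direct sum of complexes of projective
$\Z_p[G]$-modules, one for each orbit of non-constant tuples of
indices. If each $V_\alpha$ is bounded, so is each of these complexes.

\subsection{Leading terms.}\label{lead.subs}

For a complex $M$ of $\Z_p[G]$-modules, put
\[
S(M) = (M \otimes E)^G = T(M)^{k^*}.
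\]
Since $p-1$ is invertible, $H_*S(M) = (H_*T(M))^{k^*}$. In particular,
$S(M)$ is acyclic if $M$ is bounded and either acyclic or termwise
projective. Filter $S(M)$ by the subcomplexes $F_n = S(M_{\leq pn})$,
and define a subcomplex $Q(M) \subset S(M)$ by
\[
Q(M)_n = \{ z \in S(M)_n \mid z \in F_n,\ dz \in F_{n-1} \}.
\]
The product in $E$ induces pairings
$Q(M) \otimes Q(M') \to Q(M \otimes M')$, by the Leibniz rule. We are
going to compare $Q(V^{\otimes p})$ with $V/p$.

Let $L=\Z_p[t,t^{-1}]$ be the graded associative algebra with
$\deg t=1$, and let $L_n=\Z_pt^n$, placed in degree $n$. The element
$\tau = t^{\otimes p} \in L^{\otimes p}$ is invertible, and $\tau^n$
spans $L_n^{\otimes p}$. The group $G$ acts on $\tau$ by the sign of a
permutation. This is trivial on $C$, and it is the character of order
$2$ on $k^*$, since a generator of $k^*$ is a cycle of length $p-1$.
By \eqref{eta.eq}, for any $c \in k^*$, the class
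\[
w = c\,\tau\eta^{(p-1)/2}
\]
is $k^*$-invariant and invertible. It has degree $1$, and
\begin{equation}\label{gap.eq}
H_*S(L_n^{\otimes p}) = w^n \cdot k[\eta^{p-1},\eta^{1-p}].
\end{equation}
This homology lies in the degrees congruent to $n$ modulo $2(p-1)$. The
constant $c$ will be fixed in Proposition~\ref{lead.prop}.

Now let $V$ be a complex of free $\Z_p$-modules, and regard the term
$(V^{\otimes p})_{pn}$ as a complex placed in degree $pn$. An element
$v \in V_n$ gives a graded map $L_n \to V$, $t^n \mapsto v$, and so a
$G$-map $L_n^{\otimes p} \to (V^{\otimes p})_{pn}$. Let $[v]$ be the
image of $w^n$ under this map. Apply \eqref{cross.eq} to a homogeneous
basis of $V$, ignoring the differential. Since $a^p \equiv a \bmod p$
for $a \in \Z_p$, we see that $v \mapsto [v]$ is a linear isomorphism
\begin{equation}\label{diag.eq}
V_n/p \cong H_nS((V^{\otimes p})_{pn}).
\end{equation}
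Moreover, $w^mw^n=w^{m+n}$ gives $[v][v'] = [v \otimes v']$.

The complex $S((V^{\otimes p})_{pn})$ is a quotient of $F_n/F_{n-1}$.
So an element $z \in Q(V^{\otimes p})_n$ defines a cycle in it, and by
\eqref{diag.eq}, an element $\lambda(z) \in V_n/p$. We call
\[
\lambda:Q(V^{\otimes p}) \to V/p
\]
the {\em leading term map}. It is natural in $V$, it satisfies
$\lambda(zz')=\lambda(z) \otimes \lambda(z')$, and $\lambda(1)=1$ for
$V=\Z_p$.

\begin{prop}\label{lead.prop}
The constant $c$ can be chosen so that the following holds. Let $V$ be
a complex of free $\Z_p$-modules whose homology is free and vanishes in
degrees $<m$. Then $\lambda$ is a surjective map of complexes, and
\[
H_i(\Ker\lambda)=0 \qquad\text{for } i < m+2(p-1).
\]
\end{prop}

\begin{proof}
Since $\Z_p$ is a principal ideal domain, $V$ is a direct sum of
complexes $L_n$ with $n \geq m$, and of complexes
$D_n = \Z_px \oplus \Z_py$ with $\deg x=n$, $dx=y$. The functor $Q$
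commutes with direct sums, so we can treat the summands of
\eqref{cross.eq} separately. They are of three kinds.

First, let $M$ be a bounded complex of projective modules occurring in
$V'$. Then $\lambda$ vanishes on $Q(M)$, and every $F_n$ is acyclic. A
cycle in $Q(M)_n$ is thus the boundary of an element of $F_n$, and this
element lies in $Q(M)_{n+1}$. So $Q(M)$ is acyclic.

Second, let $M=L_n^{\otimes p}$. Then $F_n=S(M)$ and $F_{n-1}=0$, so
$Q(M)$ is the canonical truncation of $S(M)$ in degrees $\geq n$. The
map $\lambda$ is the projection onto its homology in degree $n$. By
\eqref{gap.eq}, the kernel has no homology in degrees $<n+2(p-1)$.

Third, let $M=D_n^{\otimes p}$. This is a bounded acyclic complex. Its
extreme terms are $\Z_px^{\otimes p}$ in degree $pn$ and
$\Z_py^{\otimes p}$ in degree $p(n-1)$, and the other terms are
projective. Thus $F_n=S(M)$ is acyclic,
$F_{n-1}=S(\Z_py^{\otimes p})$, and $F_{n-2}=0$. The complex $Q(M)$
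vanishes below degree $n-1$ and agrees with $S(M)$ above degree $n$. In
degree $n-1$ it consists of the cycles of $F_{n-1}$, and in degree $n$
of all their preimages under $d$. Hence $Q(M)$ is acyclic. In degrees
$n$ and $n-1$, the map $\lambda$ is given by the surjections
\[
Q(M)_n \to H_n(F_n/F_{n-1}) \cong kx, \qquad
Q(M)_{n-1} \to H_{n-1}(F_{n-1}) \cong ky.
\]
The first of these kills $dQ(M)_{n+1}$. The connecting map between
their targets is invertible, because $F_n$ is acyclic. Therefore
$\lambda d = c_n\,d\lambda$ on $Q(M)$ for some $c_n \in k^*$.

It remains to arrange that $c_n=1$ for all $n$. Indeed, in the third
case $\lambda$ is then a surjection of acyclic complexes, and its
kernel is acyclic. We have $D_n \cong D_1 \otimes L_{n-1}$. Take
$z \in Q(D_1^{\otimes p})_1$ with $\lambda(z)=x$, and a cycle $z'$
representing $w^{n-1}$. Then
\[
\lambda(zz') = x \otimes t^{n-1}, \qquad
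\lambda(d(zz')) = \lambda((dz)z') = c_1\, y \otimes t^{n-1},
\]
so $c_n=c_1$. Finally, multiplying $w$ by $a \in k^*$ divides $\lambda$
by $a^n$ in degree $n$, and so multiplies $c_1$ by $a$. We can thus
choose $c$ so that $c_1=1$.
\end{proof}

\subsection{Lifting for DG algebras.}

A {\em finite cell algebra} over a commutative ring $R$ is a DG algebra
that is free as a graded algebra on homogeneous generators
$x_1,\dots,x_s$, with $dx_j$ in the subalgebra generated by
$x_1,\dots,x_{j-1}$.

\begin{defn}\label{size.def}
A DG algebra $A$ over $R$ has {\em size at most $N$} if
\begin{enumerate}
\item as a complex, $A$ is termwise free, and it is homotopy equivalent
  to a free graded module of finite rank with zero differential, placed
  in degrees between $-N$ and $N$, and
\item there are DG algebra maps $i:A \to A'$ and $r:A' \to A$ such that
  $ri$ is the identity on homology, and $A'$ is a finite cell algebra
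  with generators of degree $\leq N$.
\end{enumerate}
\end{defn}

By (i), the map $ri$ is chain homotopic to the identity. Hence the
property is preserved, with the same $N$, by any change of the base
ring.

\begin{prop}\label{frob.prop}
Let $A$ be a DG algebra over $\Z_p$ of size at most $N$, and assume
that $p>N+1$. Let $C$ act trivially on $A$. Then there is a
$C$-equivariant DG algebra map
\[
f:A \to A^{\otimes p} \otimes E
\]
whose reduction modulo $p$ is a Tate equivalence.
\end{prop}

\begin{proof}
The complex $Q(A^{\otimes p})$ is a DG subalgebra of
$(A^{\otimes p} \otimes E)^G$. We have $N<-N+2(p-1)$. So by
Proposition~\ref{lead.prop}, $\lambda:Q(A^{\otimes p}) \to A/p$ is a
surjection of DG algebras, and its kernel has no homology in degrees
$\leq N$.

We construct a DG algebra map $g:A' \to Q(A^{\otimes p})$ with
$\lambda g = r \bmod p$. Suppose that $g$ is defined on
$x_1,\dots,x_{j-1}$, and choose $z$ with
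$\lambda(z) = r(x_j) \bmod p$. Then $g(dx_j)-dz$ is a cycle of degree
$<N$ in $\Ker\lambda$. It is therefore equal to $dz'$ for some
$z' \in \Ker\lambda$, and we set $g(x_j)=z+z'$. Having found $g$, we
put $f=gi$.

To see that $f \bmod p$ is a Tate equivalence, choose mutually inverse
homotopy equivalences $\iota:H \to A$ and $\pi:A \to H$, where
$H = \bigoplus_\alpha L_{n_\alpha}$ is a finite sum with
$|n_\alpha| \leq N$. Let $\pi_\beta:A \to L_{n_\beta}$ be the
components of $\pi$, let $\rho$ be the map with components
$\pi_\beta^{\otimes p} \otimes \id$, and consider the composition
\[
\psi:H \overset{\iota}{\longrightarrow} A
\overset{f}{\longrightarrow} A^{\otimes p} \otimes E
\overset{\rho}{\longrightarrow}
\bigoplus_\beta L_{n_\beta}^{\otimes p} \otimes E.
\]
The map $\iota$ is an equivariant homotopy equivalence. The map $\rho$
comes from $\pi^{\otimes p}$ followed by the projection of
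$H^{\otimes p}$ along its free summand in \eqref{cross.eq}. So
$\rho \bmod p$ is a Tate equivalence, by parts (v), (ii) and (iii) of
Lemma~\ref{tate.le}. It remains to prove the same for $\psi$.

The $\beta$-component of $\psi$ sends the generator of the $\alpha$-th
summand of $H$ to a cycle of degree $n_\alpha$ in
$Q(L_{n_\beta}^{\otimes p})$. Since $\lambda$ is natural and
$\pi ri\iota=\id$, the leading term of this cycle is $t^{n_\alpha}$ if
$\alpha=\beta$, and $0$ otherwise. By Proposition~\ref{lead.prop},
$\lambda$ is injective on the homology of $Q(L_{n_\beta}^{\otimes p})$
in degrees $\leq N$. So the class of the cycle is $w^{n_\alpha}$ if
$\alpha=\beta$, and $0$ otherwise. Thus $\psi$ is $C$-equivariantly
homotopic to a direct sum of maps
\[
L_n \to L_n^{\otimes p} \otimes E, \qquad
t^n \mapsto \tau^n \otimes e_n,
\]
where $e_n \in E^C$ is a cycle whose class in \eqref{eta.eq} is
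invertible. Up to shifts, such a map is the unit $\Z_p \to E$ followed
by multiplication by $e_n$. The latter is a $C$-equivariant homotopy
equivalence, and the former is a Tate equivalence modulo $p$ by
Lemma~\ref{tate.le}~(iv).
\end{proof}

\section{Degeneration.}\label{dege.sec}

\subsection{Positive characteristic.}

Degeneration modulo a large prime is now a count of dimensions.

\begin{theorem}\label{p.thm}
Let $A$ be a DG algebra over $\Z_p$ of size at most $N$, where $p$ is
odd and $p>N+1$. If $\bA=A/p$ is smooth over $k$, then the spectral
sequence \eqref{hdr.sp} for $\bA$ degenerates.
\end{theorem}

\begin{proof}
The algebra $\bA$ is smooth and proper, so $h=\dim HH_*(\bA)$ is
finite. By Proposition~\ref{frob.prop} and
Lemma~\ref{tate.le}~(iii),~(iv), both maps of $C$-algebras
\[
\bA \overset{f}{\longrightarrow} \bA^{\otimes p} \otimes_k E/p
\longleftarrow \bA^{\otimes p}
\]
are Tate equivalences. By Corollary~\ref{X.corr},
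$T(X(\bA^{\otimes p}))$ is quasiisomorphic to
\[
T(X(\bA)) = CH(\bA) \otimes_k T(k).
\]
The homology of this complex has dimension $h$ in every degree. For
$n \gg 0$, Proposition~\ref{smooth.prop} and Lemma~\ref{gysin.le} now
give
\[
h = \dim H_n(C,X(\bA^{\otimes p})) \leq
\dim HC_n(\bA) + \dim HC_{n-1}(\bA),
\]
and Lemma~\ref{num.le} applies.
\end{proof}

\begin{remark}
The results of \cite{k5} and \cite{m} in characteristic $p$ only
require a lifting modulo $p^2$, and Theorem~\ref{p.thm} does not
recover them. Asking for a lifting to $\Z_p$ costs nothing in
characteristic $0$.
\end{remark}

\subsection{Characteristic $0$.}

We use the following two finiteness theorems.
\begin{itemize}
\item A smooth and proper DG algebra over a field $K$ is
  quasiisomorphic to $A_R \otimes^L_R K$, for some finitely generated
  subring $R \subset K$ and some smooth and proper DG algebra $A_R$
  over $R$ \cite[Th\'eor\`eme 1]{to}.
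\item A smooth and proper DG algebra over a commutative ring is a
  retract of a finite cell algebra in the homotopy category of DG
  algebras \cite[Corollary 2.13 and Proposition 2.2]{tv}. These are the
  facts F1 and F3 from which the proof in \cite{to} starts.
\end{itemize}

\begin{theorem}\label{main.thm}
For every smooth and proper DG algebra $A$ over a field $K$ of
characteristic $0$, the spectral sequence \eqref{hdr.sp} degenerates.
In particular, $HP_*(A) \cong HH_*(A)((u))$.
\end{theorem}

\begin{proof}
Choose $R$ and $A_R$ as above, with $A_R$ semi-free, and write
$A_{R'}=A_R \otimes_R R'$ for a commutative $R$-algebra $R'$. Then
$A_R$ is termwise free, and it is cofibrant both as a DG algebra and as
a complex. In particular, the retraction from a finite cell algebra is
realized by actual maps $i$, $r$, and the Hochschild and cyclic
complexes of $A_{R'}$ are the derived base changes of those of $A_R$.

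The complexes $A_R$ and $CH(A_R)$ are perfect over the Noetherian
domain $R$. Hence the modules $HC_j(A_R)$ are finitely generated, and
they vanish for $j \ll 0$. Fix $n$ such that $HH_j(A_R)=0$ for
$j \geq n$. After inverting a non-zero element of $R$, we may assume
that $H_*(A_R)$, $HH_*(A_R)$ and all $HC_j(A_R)$ with $j \leq n$ are
free. Then $A_R$ has size at most $N$ for some $N$. Moreover, for any
map from $R$ to a field $\kappa$, we have
\[
HH_*(A_\kappa) = HH_*(A_R) \otimes_R \kappa, \qquad
HC_j(A_\kappa) = HC_j(A_R) \otimes_R \kappa \quad (j \leq n).
\]
So the inequality of Lemma~\ref{num.le} does not depend on $\kappa$,
and degeneration for one such field implies degeneration for
$\kappa=K$. By Theorem~\ref{p.thm} applied to $A_{\Z_p}$, it is now
enough to find a ring map $R \to \Z_p$ for some odd $p>N+1$.

A residue field of $R \otimes \Q$ at a maximal ideal is a number field.
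Hence $R$ maps to $\Z[\theta,1/m]$ for some algebraic integer $\theta$
and some $m \geq 1$. Let $\phi$ be the minimal polynomial of $\theta$.
Like any non-constant integer polynomial, it has a root modulo
infinitely many primes. Take such a prime $p>N+1$ that divides neither
$2m$ nor the discriminant of $\phi$. By Hensel's Lemma, $\phi$ has a
root in $\Z_p$, and this gives the required map.
\end{proof}

\end{document}
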